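\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title[Compact embedded convex $\lambda$-hypersurfaces]
{Existence and rigidity of compact embedded convex $\lambda$-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact embedded convex $\lambda$-hypersurfaces in $\R^{n+1}$ other than the round sphere
were known to exist for $0<-\lambda<2/\sqrt{n+2}$. We construct rotational examples for
$0<-\lambda\le c_0$ and for all $-\lambda\ge\sqrt{2\log n}+C_0$, with $c_0,C_0$ independent
of $n$, and non-rotational examples for all $-\lambda>(n+6)/\sqrt{2n+6}$. We also prove that
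no rotational example exists when $2\le-\lambda\le\sqrt{2\log n}-C_0$. In high dimensions the
rotational examples therefore miss an interval of negative $\lambda$, and both of its
endpoints are determined up to absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the position vector of a hypersurface $\Sigma^n\subset\R^{n+1}$, $\nu$ its inward
unit normal and $H$ its mean curvature. One says that $\Sigma$ is a $\lambda$-hypersurface when
\begin{equation}\label{main}
H+\langle X,\nu\rangle=\lambda
\end{equation}
for a constant $\lambda$. The name is due to Cheng and Wei \cite{CW}. The solutions are the
critical points of Gaussian area under a Gaussian volume constraint \cite{MR}, and for
$\lambda=0$ they are the self-shrinkers of mean curvature flow.

We begin with examples. The simplest ones are hyperplanes, round cylinders, and the sphere of
radius $R=\frac12(-\lambda+\sqrt{\lambda^2+4n})$ about the origin, which is the only round sphere
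satisfying \eqref{main}. Tori were found in \cite{CW1}. For $\lambda>0$, Cheng, Lai and Wei
obtained non-convex cylinders \cite{CLW2} and, when $\lambda$ is large, mean convex spheres
that are not round \cite{CLW3}. In the plane, Chang \cite{C} obtained non-circular closed convex
solutions for $0<-\lambda<2/\sqrt3$ and for $-\lambda\ge7/\sqrt8$, and conjectured that there is a gap
between these two families.

We turn to rigidity. A compact convex solution of \eqref{main} is round if $\lambda=0$, by
Huisken \cite{H}, and if $\lambda>0$, by Heilman \cite{Hei}. For $\lambda\le0$, Lee \cite{L}
showed that compact mean convex solutions are convex. Sun \cite{S} asked whether a compact convex
$\lambda$-surface can fail to be round. Cheng, Lai and Wei \cite[Theorem 1.1]{CLW} answered this
by constructing a non-round compact embedded convex $\lambda$-hypersurface of revolution whenever
\begin{equation}\label{old}
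n\ge2,\qquad 0<-\lambda<\frac{2}{\sqrt{n+2}}.
\end{equation}
To our knowledge this is the largest range proved so far. It shrinks to a point as
$n\to\infty$, and it is natural to ask whether in fact every $\lambda<0$ occurs. We show that
all $\lambda<0$ outside a compact interval occur, and that for hypersurfaces of revolution in high
dimensions the answer is nevertheless negative.

\begin{theorem}\label{thm1}
There are absolute constants $c_0,C_0>0$ with the following property. If $n\ge2$ and
\[
0<-\lambda\le c_0\qquad\text{or}\qquad-\lambda\ge\sqrt{2\log n}+C_0,
\]
then $\R^{n+1}$ contains an embedded convex $\lambda$-hypersurface of revolution which is
diffeomorphic to $\mathbb S^n$ and is not round.
\end{theorem}

\begin{theorem}\label{thm2}
The constant $C_0$ can be chosen so that, if
\[
2\le-\lambda\le\sqrt{2\log n}-C_0,
\]
then every compact embedded convex $\lambda$-hypersurface of revolution in $\R^{n+1}$ is round.
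\end{theorem}

With a different symmetry we obtain a range that is explicit in every dimension.

\begin{theorem}\label{thm3}
If $n\ge2$ and $-\lambda>\frac{n+6}{\sqrt{2n+6}}$, then $\R^{n+1}$ contains an embedded convex
$\lambda$-hypersurface which is diffeomorphic to $\mathbb S^n$, is invariant under the symmetry group
of a regular simplex, and is not a hypersurface of revolution.
\end{theorem}

\begin{remark}
By Theorem \ref{thm2}, for large $n$ the first range in Theorem \ref{thm1} cannot be extended to
$2$, and the threshold of the second cannot be lowered by $2C_0$. Theorem \ref{thm2} is a
high-dimensional counterpart of the gap conjectured by Chang, and the threshold in Theorem
\ref{thm3} reduces to Chang's value $7/\sqrt8$ at $n=1$. For $n=2$, Sun's question now has a
positive answer for all $\lambda\in(-\infty,-8/\sqrt{10})\cup(-1,0)$.
\end{remark}

\begin{remark}
Theorem \ref{thm2} assumes rotational symmetry. We do not settle whether examples without this
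symmetry exist for every $\lambda<0$.
\end{remark}

\begin{remark}
For small $|\lambda|$ we use the shooting scheme of \cite{CLW} with a new estimate. Shooting from
the plane of symmetry, which we use for large $|\lambda|$, goes back to Angenent \cite{A} and
also appears in \cite{CW1,CLW3}. The quantity $\tau$ below is the rotational analogue of the
first integral in \cite{AL,C}. Theorem \ref{thm3} uses the standard device of following a flow at
the threshold between two behaviors; see \cite{DN} for self-shrinkers.
\end{remark}

\section{Preliminaries}

Put $a=-\lambda>0$, $m=n-1$ and $N=-\nu$. Then \eqref{main} reads $H=\langle X,N\rangle-a$, and
$R-n/R=a$, so $a<R\le a+\sqrt n$. The letter $C$ denotes positive absolute constants, which may
change from line to line. The constants in $O(\cdot)$ are also absolute.

The axis of a compact $\lambda$-hypersurface of revolution contains the origin. Indeed, if $X_0$ is
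the point of the axis nearest to the origin, then $\langle X_0,N\rangle$ is rotation invariant by
\eqref{main}, which forces $X_0=0$. We thus consider hypersurfaces
$(s,\alpha)\mapsto(x(s),r(s)\alpha)$, $\alpha\in\mathbb S^{n-1}$, where $s$ is arc length on the
profile curve. With $'=d/ds$, write
\[
x'=-\sin\theta,\qquad r'=\cos\theta,\qquad N=(\cos\theta,\alpha\sin\theta).
\]
The principal curvatures are $\kappa=\theta'$ and $\omega=\sin\theta/r$, the latter with
multiplicity $m$. Set
\begin{gather*}
h=x\cos\theta+r\sin\theta,\qquad \xi=r\cos\theta-x\sin\theta,\qquad y=\kappa-\omega,\qquad
p=r-\frac mr,\\
w=r^me^{-(x^2+r^2)/2},\qquad\tau=\kappa w,\qquad
D=\frac{w'}w=\frac{m\cos\theta}r-\xi=x\sin\theta-p\cos\theta.
\end{gather*}
Equation \eqref{main} becomes $\kappa+m\omega=h-a$, that is,
\begin{equation}\label{ode}
\kappa=x\cos\theta+p\sin\theta-a.
\end{equation}
It is invariant under reflection in the $r$-axis, combined with reversal of $s$. The vector
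$V=(x,p)$ satisfies $|V|^2=(\kappa+a)^2+D^2$. We have $dp/dr\ge1$ everywhere, and $dp/dr\le2$
where $p\ge0$. Hence, if $w_0$ is the maximum of $w$ on the half plane $r>0$,
\begin{equation}\label{weight}
w=w_0e^{-x^2/2-F},\qquad F=\int_{\sqrt m}^rp\,dr,\qquad F\le\frac{p^2}2,\qquad
F\ge\frac{p^2}4\ \text{ if }p\ge0.
\end{equation}

\begin{lemma}
For a constant $b$ let $G_b=w[(r-b)\kappa x+(b-h\sin\theta)\cos\theta]$, and let
\[
P=\kappa^2+m\omega^2-1+a(\kappa+\omega)-2n\cos^2\theta/r^2.
\]
Along any solution of \eqref{ode},
\begin{gather}
\kappa'=\kappa\xi-\frac{my\cos\theta}r=-D\kappa+\frac{m\omega\cos\theta}r,\qquad
\tau'=\frac{mw\sin\theta\cos\theta}{r^2},\label{tau}\\
(rwy)'=w\xi\sin\theta,\qquad\Big(\frac\xi{\sin\theta}\Big)'=-\frac{ry}{\sin^2\theta},\label{xi}\\
D'=\kappa(\kappa+a)-1-\frac{m\cos^2\theta}{r^2},\qquad
\big(w(\cos\theta)'\big)'=-(\kappa^2+m\omega^2)w\cos\theta,\label{Dcos}\\
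(wy')'=-Pwy,\label{yeq}\\
G_b'=w\xi\cos\theta\,\big[(a-2\kappa)\sin\theta-bp/r\big].\label{G}
\end{gather}
\end{lemma}

\begin{proof}
The definitions give
\[
h'=\kappa\xi,\quad\xi'=1-h\kappa,\quad\omega'=\frac{y\cos\theta}r,\quad
\xi\cos\theta=r(1-h\omega),\quad x=h\cos\theta-\xi\sin\theta.
\]
Differentiating $\kappa+m\omega=h-a$ gives \eqref{tau} and $y'=\kappa\xi-ny\cos\theta/r$.
Formulas \eqref{xi} and \eqref{Dcos} follow by one more differentiation. Next,
\begin{align*}
\frac{(wy')'}w&=(m\omega-n\kappa)(1-h\omega)+\kappa(1-h\kappa)+ny(1-h\omega+\kappa\omega)
+\frac{2ny\cos^2\theta}{r^2}\\
&=y\big[1-h(\kappa+\omega)+n\kappa\omega+2n\cos^2\theta/r^2\big],
\end{align*}
and substituting $h=a+\kappa+m\omega$ gives \eqref{yeq}. Finally,
$G_b=G_0-b(\tau x-w\cos\theta)$, where
\[
G_0'=w\xi\sin\theta\cos\theta\,(h-m\omega-3\kappa),\qquad
(\tau x-w\cos\theta)'=w\xi\cos\theta\,(1-m/r^2).\qedhere
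\]
\end{proof}

By a \emph{half profile} we mean a solution which leaves a point $(x_0,0)$ smoothly with
$\theta=0$ and on which $\theta$ increases up to $\pi/2$. A subscript $*$ indicates values at its
endpoint. By \eqref{tau}, $\tau$ increases along a half profile, starting from $0$. Integrating
\eqref{G} over the half profile gives
\begin{equation}\label{green}
\tau_*r_*x_*=aI-2\int\kappa\xi\sin\theta\cos\theta\,w\,ds,
\end{equation}
where, by \eqref{xi} and integration by parts,
\begin{equation}\label{I}
I:=\int\xi\sin\theta\cos\theta\,w\,ds=\int\kappa yr\sin\theta\,w\,ds.
\end{equation}
On a profile with both ends on the axis the same formulas hold, with $0$ on the left of
\eqref{green}. The last fact we need is taken from Lemma 2.1, Proposition 3.1 and Section 4 of
\cite{CLW}.

\begin{lemma}[\cite{CLW}]\label{clw}
Each $x_0>a$ is the starting point of a half profile, and $(x_*,r_*)$ depends continuously on
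$x_0$. If $a\le1$, then $x_*\to a$ and $r_*\to\infty$ as $x_0\downarrow a$.
\end{lemma}

\section{Behavior near the known solutions}

\subsection{Behavior near the cylinder}
For $k>0$ let $\gamma_k$ be the solution through $(0,r_0)$ with $\theta=\pi/2$, where
$p(r_0)=a+k$. Its initial curvature is $k$. The value $k=0$ gives the cylinder and $k=1/R$ gives
the sphere. We follow $\gamma_k$ into $x>0$, using $\sigma=-s$ and $\varphi=\pi/2-\theta$, so that
\[
\frac{dx}{d\sigma}=\cos\varphi,\qquad\frac{dr}{d\sigma}=-\sin\varphi,\qquad
\frac{d\varphi}{d\sigma}=\kappa=x\sin\varphi+p\cos\varphi-a.
\]
We continue as long as $\kappa>0$, $\varphi<\pi/2$ and $r>0$. We say that $k$ has \emph{type A} if
the curve stops with $\varphi=\pi/2$, $\kappa>0$, $r>0$, and \emph{type B} if it stops with
$\kappa=0$, $\varphi<\pi/2$, $r>0$. Both conditions are open in $k$, since
$d\varphi/d\sigma>0$ at the end in the first case and $d\tau/d\sigma<0$ in the second.

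\begin{proposition}\label{large}
There is an absolute constant $C_1$ such that, for $n\ge2$ and $a\ge\sqrt{2\log n}+C_1$, both
types occur in $(0,1/R)$.
\end{proposition}

In the next two lemmas $a$ exceeds a large absolute constant and
$0<k\le k_1:=a^{-6}/R$. In particular $r_0<R$. Regard $v=\sin\varphi$ as a function of $x$, so
that $v_x=\kappa$. Let $L=L(k)$ be the first $x$ at which $v=1/a$, or $L=2a$ if there is no such
$x\le2a$.

\begin{lemma}\label{linear}
We have $\kappa>0$ on $[0,L]$ and $(L-3)^2\le2\log(CaR/k)$. If $L\le a+1$, then $p\ge a-\frac12$
at $x=L$.
\end{lemma}

\begin{proof}
Let $[0,\bar x]$ be the largest interval on which $\kappa\ge0$, $v\le1/a$ and $x\le2a$. On it
$r\ge r_0-3$, and so
\[
a-6\le p\le a+1,\qquad0\le p\tan\varphi\le2,\qquad p/r\ge2/R,\qquad\kappa\le xv+k.
\]
By \eqref{tau}, $\kappa_x=(x-p\tan\varphi)\kappa-mv/r^2$. Hence $Z=x\kappa-v$ satisfies $Z(0)=0$ and
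\[
Z_x=(x-p\tan\varphi)Z+S,\qquad S=pv\Big(\frac xr-\tan\varphi\Big)\ge-2v.
\]

For $x\le5$, the inequality $v_x\le xv+k$ gives $v\le Ckx$. Thus $\tan\varphi\le x/(2r)$ and
$S\ge xv/R$. It follows that $Z\ge0$, so $v/x$ is nondecreasing and $\kappa\ge v/x\ge k$. Therefore
$\bar x>5$, and $Z_x\ge-2Z+kx^2/R$ gives $Z(5)\ge k/(CR)$.

Let $x_1$ be the first point of $[5,\bar x]$ where $Z\ge3v$, or $x_1=\bar x$ if there is none.
Before $x_1$ we have $xv_x\le4v$. So on $[5,x_1]$ we get $v\le Ckx^4$, hence $\tan\varphi\le x/r$
and $S\ge0$. Once $Z\ge3v$ holds it persists, because at a point where $Z=3v$,
\[
Z_x\ge3(x-2)v-2v\ge7v>12v/x=3v_x.
\]
So $S\ge-Z$ beyond $x_1$. Altogether $Z_x\ge(x-3)Z$ on $[5,\bar x]$, and
\[
\frac k{CR}\,e^{(x-3)^2/2}\le Z\le x(xv+k)\le6a.
\]
This shows that $\kappa>0$, that $\bar x=L$, and that $L$ obeys the stated bound.

Beyond $x_1$ the function $v/x^4$ is nondecreasing. If $L\le a+1$, we obtain
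\[
\int_0^Lv\,dx\le Cka^5+\frac{Lv(L)}5\le\frac15+O(1/a).
\]
So $p$ decreases on $[0,L]$ by at most $2\int_0^L\tan\varphi\,dx\le\frac25+O(1/a)<\frac12$.
\end{proof}

\begin{lemma}\label{corner}
If $L(k)=a+1$, then $k$ has type A. If $L(k)=a-1$, then $k$ has type B.
\end{lemma}

\begin{proof}
Beyond $x=L$ we have $a\sin\varphi\ge1$. Also
$\sin\varphi+\cos\varphi-1\ge\frac45\sin\varphi\cos\varphi$ on $[0,\pi/2]$. So, as long as
$p\ge a-\frac34$,
\[
\kappa\ge L\sin\varphi+\Big(a-\frac34\Big)\cos\varphi-a
\ge\Big(\frac a{20}\cos\varphi+L-a\Big)\sin\varphi.
\]
Note that $dx/d\varphi=\cos\varphi/\kappa$ and $|dp/d\varphi|\le2\sin\varphi/\kappa$.

If $L=a+1$, then $|dp/d\varphi|\le2/(1+\frac a{20}\cos\varphi)$, whose integral over $[0,\pi/2]$
is $O(a^{-1}\log a)$. By Lemma \ref{linear}, $p$ stays above $a-\frac34$ until $\varphi=\pi/2$. So
$k$ has type A.

Let $L=a-1$. While $\cos\varphi\ge40/a$ we have $\kappa\ge\frac a{40}\sin\varphi\cos\varphi$, so
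$x$ and $p$ change by $O(a^{-1}\log a)$. The curve therefore reaches a point $Q$ with
\[
\cos\varphi=40/a,\qquad x\le a-\tfrac34,\qquad p\ge a-\tfrac34,\qquad0<\kappa\le a+1.
\]
Consider the next unit of arc length, as long as $\kappa>0$. There $x\le a-\frac12$ and
$a-3\le p\le a+1$. Hence $\kappa>0$ forces $\cos\varphi>1/(2a+2)$. Moreover $r\le\sqrt m+a+1$, so
$m/r^2\ge(a+2)^{-2}$. Thus
\[
\frac{d\log w}{d\sigma}=p\sin\varphi-x\cos\varphi\ge\frac a2,\qquad
\frac{d\tau}{d\sigma}=-\frac{mw\sin\varphi\cos\varphi}{r^2}\le-\frac w{Ca^3}.
\]
If $\kappa$ stayed positive on the whole unit arc, then at its end
\[
0\le\tau\le w(Q)\Big(a+1-\frac{e^{a/2}-1}{Ca^4}\Big)<0.
\]
So $\kappa$ vanishes on this arc, and $k$ has type B.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Since $v_x>0$ on $[0,L]$, the function $L(k)$ is continuous on $(0,k_1]$. It equals $2a$ for small
$k$, because $\gamma_k$ converges to the cylinder. As $R\le a\sqrt n$, Lemma \ref{linear} gives,
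for $C_1$ large,
\[
(L(k_1)-3)^2\le2\log(Ca^9n)\le(a-5)^2+18\log a+C\le(a-4)^2.
\]
So $L$ takes both values $a\pm1$, and Lemma \ref{corner} applies.
\end{proof}

\subsection{Behavior between the plane and the round sphere}

\begin{proposition}\label{small}
There are absolute constants $c_1\in(0,1]$ and $n_0$ such that, for $n\ge n_0$ and $0<a\le c_1$,
every half profile with $\kappa_*=1$ has $x_*<0$.
\end{proposition}

\begin{proof}
Let $a\le1$ and suppose that $x_*\ge0$. Then $x\ge x_*$ on the half profile, and $p_*=a+1$.

We first show that $x_*\le a+2\pi$. Otherwise, wherever $p\ge a+\frac12$, equation \eqref{ode}
gives $\kappa\ge(x_*-a)\cos\theta$, and so $dp/d\theta\le2\cos\theta/\kappa<1/\pi$. Going backwards
from the endpoint, $p$ would never drop to $a+\frac12$. This is impossible, since $p\to-\infty$ at
the axis.

Consequently, on the final arc of length $\frac12$ we have $r\ge\sqrt m$ and $|V|\le C$. By
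\eqref{weight} and \eqref{tau}, $w\ge w_0/C$ and $|\kappa'|\le C$ there. Since $\kappa_*=1$, the
angle $\theta$ increases along this arc by at least $1/C$. Using also $xw\le w_0$, we find an
absolute constant $c_1\in(0,1]$ with
\[
\int\kappa\xi\sin\theta\cos\theta\,w\,ds
=\int_0^{\pi/2}(r\sin\theta\cos^2\theta-x\sin^2\theta\cos\theta)\,w\,d\theta
\ge(c_1\sqrt m-1)w_0.
\]
On the other hand, \eqref{I} and the monotonicity of $\tau$ give
\[
I\le\int_0^{\pi/2}\tau r\sin\theta\,d\theta\le\tau_*r_*\le(\sqrt m+2)w_0.
\]
For $a\le c_1$, \eqref{green} now yields $\tau_*r_*x_*\le(4-c_1\sqrt m)w_0$. This is negative for
large $n$, a contradiction.
\end{proof}

\subsection{Behavior of the energy near the round sphere}
For a smooth convex body $\Omega$ put
\[
\E(\Omega)=\int_{\partial\Omega}e^{-|X|^2/2}\,dA+a\int_\Omega e^{-|X|^2/2}\,dX.
\]
Its first variation under a normal speed $f$ is
$\int_{\partial\Omega}(H-\langle X,N\rangle+a)fe^{-|X|^2/2}\,dA$. Let $\mathcal G\subset O(n+1)$ be the
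symmetry group of a regular simplex centered at the origin, with unit vertices
$v_0,\dots,v_{n+1}$. Let $B_\mu$ be the ball of radius $\mu$ about the origin.

\begin{proposition}\label{energy}
If $a>(n+6)/\sqrt{2n+6}$, there is a smooth $\mathcal G$-invariant convex body $\Omega_0$ with
$\sup_{\mu>0}\E(\mu\Omega_0)<\E(B_R)$.
\end{proposition}

\begin{proof}
The hypothesis is equivalent to $R^2>2n+6$. The cubic $Y=\sum_i\langle X,v_i\rangle^3$ is
$\mathcal G$-invariant. It is harmonic because $\sum_iv_i=0$, and $Y(v_0)=1-(n+1)^{-2}\ne0$. For a
variation $f$ of the radial function, the second variation of $\E$ at $B_R$ is
\[
R^{n-2}e^{-R^2/2}\int_{\mathbb S^n}\big(|\nabla f|^2-(n+R^2)f^2\big).
\]
Since $-\Delta Y=3(n+2)Y$ on $\mathbb S^n$ and $3(n+2)<n+R^2$, it is negative definite on the span
of $1$ and $Y$. Let $\Omega^\varepsilon$ have radial function $1+\varepsilon Y$; it is convex for
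small $\varepsilon$. Then $(\mu,\varepsilon)=(R,0)$ is a strict local maximum of
$\E(\mu\Omega^\varepsilon)$. The derivative of $\E(B_\mu)$ has the sign of $n/\mu-\mu+a$, so
$\E(B_\mu)$ increases for $\mu<R$ and decreases for $\mu>R$. Finally,
$\E(\mu\Omega^\varepsilon)\to\E(B_\mu)$ uniformly in $\mu$ as $\varepsilon\to0$. We may therefore
take $\Omega_0=\Omega^\varepsilon$ with $\varepsilon\neq0$ small.
\end{proof}

\section{Behavior of closed profile curves}

In this section $\Sigma$ is a compact convex $\lambda$-hypersurface of revolution which is not
round. Along its profile $\theta$ runs from $0$ to $\pi$. At the poles $\kappa=\omega>0$.
Otherwise $H=0$ at a pole, the tangent plane there is a solution of \eqref{main} touching $\Sigma$
from one side, and the strong maximum principle is violated. By \eqref{tau}, $\kappa>0$ everywhere,
and so $h>a$. The profile consists of a half profile and the mirror image of another one, and
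reflection exchanges their roles. Since $\Sigma$ is real analytic and not totally umbilic, $y$ has
finitely many zeros.

\subsection{Profiles without umbilic points}

\begin{proposition}\label{umbilic}
If $n\ge10$ and $a\ge2$, then $y$ vanishes at a point other than the poles.
\end{proposition}

\begin{proof}
Suppose not. We work on the first half profile, at whose endpoint $\xi/\sin\theta=-x_*$.

Assume first that $y>0$. After a reflection, $x_*\le0$. By \eqref{xi}, $\xi>0$ in the interior of
the half profile, so $q:=\xi\cos\theta=r(1-h\omega)>0$ there. Since $h>2$ and $0<y<\kappa$,
\[
2\kappa q=2yq+2\omega q\le ry^2+\frac{q^2}r+2\omega q=ry^2+q\big(1-(h-2)\omega\big)<r\kappa y+q.
\]
Multiply by $w\sin\theta$ and integrate. By \eqref{I} the right side gives $2I$, and $I>0$. Then
\eqref{green} yields $\tau_*r_*x_*>(a-2)I\ge0$, a contradiction.

Assume next that $y<0$. After a reflection, $x_*\ge0$, and now $\xi<0$ in the interior of the half
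profile. From $0<\kappa_*=p_*-a<1/r_*$ we get $2<r_*<R$. Since $\omega$ decreases,
$1/R<\omega\le1/r$. Hence $\sin\theta>r/R$ and $\kappa<1/r$. We claim that
\[
(a-2\kappa)\sin\theta\ge p/r\qquad\text{for }1\le r\le r_*.
\]
For $r\le\sqrt m$ the left side is nonnegative and $p\le0$. For $r\ge\sqrt m\ge3$,
\[
(a-2\kappa)\sin\theta\ge\frac{3(a-1)}R\ge\frac{a+1}R\ge1-\frac m{R^2}\ge\frac pr.
\]
By \eqref{G}, $G_1$ is therefore nonincreasing from the point where $r=1$ to the endpoint. But
$G_1=w\xi\cos^2\theta<0$ at the former, and $G_1=\tau_*(r_*-1)x_*\ge0$ at the latter.
\end{proof}

\subsection{Profiles with umbilic points}

\begin{proposition}\label{gap}
There are absolute constants $n_1,C_2$ with the following property. If $n\ge n_1$,
$2\le a\le\sqrt{2\log n}$, and $y$ vanishes at a point other than the poles, then
$a\ge\sqrt{2\log n}-C_2$.
\end{proposition}

We prove this by estimating from both sides the integral, taken over the whole profile,
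\[
J=\int\kappa^2r\sin\theta\,w\,ds=\int_0^\pi\tau r\sin\theta\,d\theta.
\]

\begin{lemma}\label{upper}
If $n\ge3$ and $a\ge3$, then $J\le Cw_0n^{-1/2}e^{-a^2/4}$.
\end{lemma}

\begin{proof}
Let $q=\xi\cos\theta$ and $q_+=\max\{q,0\}$. We have $q=r-h\sin\theta\le r$ and
$q=r\cos^2\theta-x\sin\theta\cos\theta\ge-x^2\sin^2\theta/(4r)$. Hence
\[
2\kappa q\le r\kappa^2+\frac{q_+^2}r\le r\kappa^2+q+\frac{x^2\sin^2\theta}{4r}.
\]
Let $M=\int x^2r^{-1}\sin^3\theta\,w\,ds$. On the whole profile, \eqref{green} gives
$aI\le J+I+M/4$. As $a\ge3$, this implies $2I\le J+M/4$, whatever the sign of $I$. By \eqref{I},
$I=J-\int\kappa\sin^2\theta\,w\,ds$. Therefore
\[
J\le2\int\kappa\sin^2\theta\,w\,ds+\frac M4
\le\frac J2+2\int\frac{\sin^3\theta}r\,w\,ds+\frac M4.
\]
Since $\sin\theta\,ds=|dx|$, we obtain $J\le\int(4+x^2/2)(w/r)\,|dx|$. As $x$ is monotone, it
suffices to show that
\[
w/r\le2w_0m^{-1/2}e^{-(a^2+x^2)/4}.
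\]
For $r\ge\sqrt m$ this follows from \eqref{weight} and $x^2+p^2\ge a^2$. For $r<\sqrt m$ we have
$p<0$, so $|x|>a$ by \eqref{ode}, while
$r^{m-1}e^{-r^2/2}\le(m/e)^{(m-1)/2}=w_0\sqrt{e/m}$.
\end{proof}

For the next two lemmas assume the hypotheses of Proposition \ref{gap}, with $n_1$ large. Let $s=0$
at the first pole and let $s_1$ be the first positive zero of $y$. After a reflection,
$\theta(s_1)\le\pi/2$.

\begin{lemma}\label{hardy}
There is $s_2\in(0,s_1)$ at which
\[
D^2+2\le8\kappa^2+12a\kappa,\qquad\kappa\ge\frac1{8a}.
\]
Moreover, $y>0$ on $(0,s_1)$.
\end{lemma}

\begin{proof}
All integrals here are over $(0,s_1)$. By \eqref{yeq}, $\int wy'^2=\int wPy^2$. Expand
$\int w(y'+\kappa y\tan\theta)^2\ge0$ and $\int w(y'+Dy/2)^2\ge0$, integrate by parts, and use
\eqref{Dcos}. This gives
\[
\int wy'^2\ge\int w(\kappa^2+m\omega^2)y^2,\qquad
\int wy'^2\ge\int w\Big(\frac{D^2}4+\frac{D'}2\Big)y^2.
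\]
The boundary terms vanish because $y$ vanishes at both ends, and $\cos\theta$ has at worst a simple
zero at $s_1$. Averaging the two inequalities, we find $s_2\in(0,s_1)$ at which
$P\ge\frac12(\kappa^2+m\omega^2)+\frac18D^2+\frac14D'$. The terms containing $\cos^2\theta$ have the
favorable sign, so at $s_2$
\[
\frac{\kappa^2}4+\frac{3a\kappa}4+e\ge\frac{D^2}8+\frac14,\qquad
\text{where }e=a\omega+\frac{m\omega^2-1}2.
\]
We have $\omega\le1/r$ and $m\omega^2-1\le-p/r$. Also $1/r\le(1+|V|)/\sqrt m$, since
$m/r=r-p\le\sqrt m+|V|$ when $r\le\sqrt m$. Using $|V|\le a+\kappa+|D|$ and $a^2\le2\log n$, we get
\[
e\le\frac{(a+|V|)(1+|V|)}{\sqrt m}\le\frac{C(a^2+\kappa^2+D^2)}{\sqrt n}
\le\frac18+\frac{\kappa^2}4+\frac{D^2}{16}.
\]
This proves the first inequality of the lemma, and the second follows from it. They give
$|V|\le C(a+\kappa)\le Ca^2\kappa$ at $s_2$, so $\omega\le Ca^2\kappa/\sqrt m<\kappa$ there. Hence
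$y>0$ on $(0,s_1)$.
\end{proof}

\begin{lemma}\label{lower}
At $s_2$ we have
\[
\tau\ge w_0e^{-3a^2/4-Ca},\qquad r\ge\frac{\sqrt m}2,\qquad\cos\theta\ge\frac1{Ca^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{xi}, $\xi/\sin\theta$ decreases strictly on $(0,s_1]$ and
$\int_0^{s_1}w\xi\sin\theta\,ds=0$. So there is $s_0$ with $\xi>0$ on $(0,s_0)$ and $\xi<0$ on
$(s_0,s_1]$.

We claim that $\kappa\le2$ on any interval $(0,\bar s]\subset(0,s_1)$ on which $D\ge0$. The ratio
$\beta=\kappa/\omega$ satisfies $\beta(0)=1$ and
\[
\beta'=-D\beta+\frac{\cos\theta}r\big(m-\beta(\beta-1)\big),
\]
so $\beta\le1+\sqrt m$ on such an interval. On $(0,s_0]$ we have $h\omega\le1$ and $h>n\omega$,
hence $\omega<1/\sqrt n$. On $[s_0,s_1]$ we have $\kappa'\le0$ by \eqref{tau}. The claim follows.

Near the pole $D>0$. We distinguish two cases.

\emph{Case 1: $D\ge0$ on $(0,s_2]$.} Then $\kappa(s_2)\le2$, and Lemma \ref{hardy} gives
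$|V|^2\le a^2+Ca$ at $s_2$. By \eqref{weight}, $w(s_2)\ge w_0e^{-a^2/2-Ca}$.

\emph{Case 2: $D$ has a first zero before $s_2$.} At that zero
$V=(a+\kappa)(\cos\theta,\sin\theta)$ with $\kappa\le2$. Since $x$ decreases and $p$ increases, we
get $x\le a+2$ and $p\ge0$ at $s_2$.

In both cases $x\le Ca$ and $p\ge-Ca$ on $[s_2,s_1]$, and so $r\ge\sqrt m-Ca\ge\sqrt m/2$ there. At
$s_1$, the inequality $\xi<0$ gives $x>0$ and $\cot\theta\le Ca/\sqrt n$, and also
$\kappa=\omega\le2/\sqrt m$. By \eqref{ode}, $p\sin\theta\le a+2/\sqrt m$ at $s_1$, so
$p(s_1)\le a+1$. Consequently
\[
0\le x\le Ca,\qquad-Ca\le p\le a+1,\qquad|D|\le Ca\qquad\text{on }[s_2,s_1].
\]
Where $0\le p\le a+1$ we have $dp/dr=2-p/r\ge2-(a+1)/\sqrt m$. So in Case 2,
$F\le(a+1)^2/4+1$ at $s_2$, while $0\le x\le a+2$. Thus $w(s_2)\ge w_0e^{-3a^2/4-Ca}$ in both
cases. Since $\kappa(s_2)\ge1/(8a)$, the bound on $\tau$ follows.

Finally, $d\kappa/d\theta\ge-D\ge-Ca$ on $[s_2,s_1]$ by \eqref{tau}, and $\kappa$ falls on this
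interval from at least $1/(8a)$ to at most $2/\sqrt m\le1/(16a)$. Hence
$\pi/2-\theta(s_2)\ge\theta(s_1)-\theta(s_2)\ge1/(Ca^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Since $\tau$ increases on the half profile,
\[
w_0e^{-3a^2/4-Ca}\le\tau(s_2)\le\tau(s_1)\le2w_0/\sqrt m.
\]
For large $n$ this forces $a\ge3$. By the monotonicity of $\tau$ and $r$, and Lemma \ref{lower},
\[
J\ge\int_{\theta(s_2)}^{\pi/2}\tau r\sin\theta\,d\theta\ge(\tau r\cos\theta)(s_2)
\ge w_0\sqrt n\,e^{-3a^2/4-Ca}.
\]
Comparison with Lemma \ref{upper} gives $\log n\le a^2/2+Ca$. Hence $\sqrt{2\log n}\le a+C$.
\end{proof}

\section{Proof of the theorems}

Fix $C_0>\max\{C_1,C_2\}$ so large that $\sqrt{2\log n}-C_0\ge2$ implies $n\ge\max\{10,n_1\}$.
Put $c_0=\min\{c_1,1/\sqrt{n_0+2}\}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $a\le c_0$. If $n<n_0$, then \eqref{old} holds and \cite{CLW} provides the example. Let
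$n\ge n_0$, and consider the half profiles of Lemma \ref{clw}. The value $\kappa_*=p(r_*)-a$ tends
to infinity as $x_0\downarrow a$, and equals $1/R<1$ at $x_0=R$. So $\kappa_*=1$ for some
$x_0\in(a,R)$, and for this value $x_*<0$ by Proposition \ref{small}. Since $x_*>0$ for $x_0$ near
$a$, some $x_0\in(a,R)$ has $x_*=0$. This half profile and its mirror image generate a smooth
embedded convex $\lambda$-hypersurface diffeomorphic to $\mathbb S^n$. It is not round, because
$x_0\ne R$.

Now let $a\ge\sqrt{2\log n}+C_0$. Types A and B are disjoint open conditions. By Proposition
\ref{large} and connectedness, some $k\in(0,1/R)$ has neither type. The curve $\gamma_k$ cannot stop
at a point with $r>0$, $\varphi=\pi/2$ and $\kappa=0$, since it would then coincide with the line
$x=a$ by uniqueness. As $\varphi$ increases, $\gamma_k$ therefore reaches $r=0$ after a finite
length, with $\kappa>0$ and $\omega>0$ along the way. The sum $\kappa+m\omega=h-a$ is bounded, so
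$\kappa$ and $\omega=\cos\varphi/r$ are bounded. Near the axis, the hypersurface generated by
$\gamma_k$ is thus a $C^{1,1}$ graph which satisfies \eqref{main} away from one point. It is smooth
by elliptic regularity. Reflection in $x=0$ produces an embedded convex $\lambda$-hypersurface
diffeomorphic to $\mathbb S^n$. It is not round, because $k\ne1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\Sigma$ were not round, then $y$ would vanish away from the poles by Proposition \ref{umbilic}.
Proposition \ref{gap} would then give $a\ge\sqrt{2\log n}-C_2$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\Omega_0$ from Proposition \ref{energy}. For $\mu>0$, evolve $\partial(\mu\Omega_0)$ by
\[
\partial_tX=(\langle X,N\rangle-a-H)N.
\]
This is a quasilinear parabolic equation for the radial function $\rho$ on $\mathbb S^n$, which we
solve on its maximal interval of existence. The flow preserves $\mathcal G$-invariance, and
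\begin{equation}\label{decay}
\frac{d\E}{dt}=-\int(\langle X,N\rangle-a-H)^2e^{-|X|^2/2}\,dA.
\end{equation}
By Simons' identity, the Weingarten map $W$ satisfies
\[
\partial_tW=\Delta W-\nabla_{X^\top}W+(|W|^2-1)W+aW^2.
\]
Hamilton's maximum principle \cite{Ham} shows that $W\ge0$ is preserved, so the evolving bodies are
convex. Since $\mathcal G$ acts irreducibly, their John ellipsoids are balls about the origin, and
John's theorem gives $\max\rho\le(n+1)\min\rho$.

Let $S_-$ be the set of $\mu$ for which $\max\rho<R$ at some time, and $S_+$ the set of $\mu$ for
which $\min\rho>R$ at some time. These sets are open and nonempty. They are disjoint, by comparison
with the stationary solution $\rho\equiv R$. Choose $\mu$ in neither set. Along its flow
\[
\frac R{n+1}\le\rho\le(n+1)R,
\]
and convexity then bounds $|\nabla\rho|$. By the H\"older gradient estimate and Schauder theory
\cite{Lie}, the flow exists for all time, with uniform bounds on all derivatives. By \eqref{decay}
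it converges smoothly, along a sequence of times, to the boundary of a $\mathcal G$-invariant convex
body $\Omega$ which satisfies \eqref{main}. Since $\E(\Omega)\le\E(\mu\Omega_0)<\E(B_R)$, it is not
round.

If $\partial\Omega$ had an axis of revolution, then by irreducibility it would have a second one.
The rotations about two distinct axes through the origin generate a group that is transitive on
$\mathbb S^n$, so $\partial\Omega$ would be round. Hence it is not a hypersurface of revolution.
\end{proof}

\end{document}
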